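# Local large deviations for branching processes in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buraczewski and Dyszewski found the exact asymptotics of the tail P(Z_n > e^{ρn}) of a branching process in an i.i.d. random environment. We find the exact asymptotics of the point probabilities P(Z_n = k) for general aperiodic offspring laws. Such results were previously available for geometric offspring. Ours cover their range of ρ and the central zone of a supercritical process. They also cover the second deviation zone of a strongly subcritical process, uniformly across the phase transition. Finally, we prove the tail asymptotics under weaker moment conditions, and show that these conditions are necessary whenever the tilt parameter differs from 1.

## 1. Introduction and results

### 1.1. Notation

Let Q₀, Q₁, … be i.i.d. copies of a random probability law Q on {0,1,2,…}. Put Z₀ = 1. Given the environment, the individuals of generation n reproduce independently with law Q_n.

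Let A and A_n be the means of Q and Q_n. Throughout, **0 < A < ∞ a.s. and log A is non-lattice**, that is, not supported on any set x + hℤ. Put
$$\Pi_n=A_0\cdots A_{n-1},\quad S_n=\log\Pi_n,\quad W_n=Z_n/\Pi_n,\quad W=\lim W_n,$$
$$\lambda(\beta)=\mathbb E A^\beta,\quad \Lambda=\log\lambda,\quad \rho(\beta)=\Lambda'(\beta),\quad \sigma^2(\beta)=\Lambda''(\beta).$$
Let Λ\* be the Legendre transform of Λ, and let φ_β be the N(0,σ²(β)) density. When the limit exists, put
$$c(\beta)=\lim_{n\to\infty}\lambda(\beta)^{-n}\,\mathbb E[Z_n^\beta;\,Z_n>0].$$

For a single generation, let ξ₁, ξ₂, … be i.i.d. with law Q given Q. Put N_i = ξ₁+…+ξ_i and p = 1−Q(0). The symbols P_Q and E_Q denote conditioning on Q.

### 1.2. The best previous results

**Tails.** Kozlov [12, 13] treated geometric offspring. For general offspring, α > 0 and ρ = ρ(α) > 0, Buraczewski and Dyszewski [2] proved
$$\mathbb P(Z_n>e^{\rho n})\sim\frac{c(\alpha)}{\alpha\sigma(\alpha)\sqrt{2\pi n}}\,e^{-n\Lambda^*(\rho)}.\tag{1}$$
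For α < 1 they require an integrability condition on a quenched moment of order greater than 1. For α ≥ 1 they require E Z₁^{α+δ} < ∞, and for α > 1 also λ(α) > λ(1). González, Minuesa, del Puerto and Vidyashankar [9] extend (1), for critical and supercritical environments, to controlled processes and processes with immigration. For α > 1 they need only a moment of order α.

**Short intervals.** Shklyaev [14] and Struleva and Prokopenko [18] found the asymptotics of P(log Z_n ∈ [x, x+Δ_n)) when Δ_n → 0 sufficiently slowly. Shklyaev did the same in the second zone of a strongly subcritical process [15], where the condition λ(α) > λ(1) fails, and for lower deviations [16].

**Points.** The event {Z_n = k} corresponds to an exponentially small window Δ_n ≈ 1/k, which those results do not reach. Denisov [4, 5, 6] found the asymptotics of P(Z_n = k) for supercritical processes with geometric offspring, whose quenched law is explicit. We know of no such result for general offspring laws.

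### 1.3. New results

The local theorems use two assumptions.

**(A)** Almost surely Q has span one: the differences of the points of its support generate ℤ.

**(L)** For some a > 0 and b ≤ 0,
$$M:=\sup_{k\ge1}\ \sum_{i\ge1}\mathbb E\big[\xi_i^{1+a}+\xi_i\,p^{\,b};\ N_i=k\big]<\infty .$$

For upper deviations one may take b = 0. To check (L), let U_Q(l) = Σ_{i≥0} Q^{\*i}(l), so that U_Q ≤ 1/p. Then
$$\sum_{i\ge 1}\mathbb E_Q[\xi_i^{1+u};N_i=k]=\sum_{j=1}^k j^{1+u}Q(j)\,U_Q(k-j),\qquad u\ge0.\tag{2}$$

* For arbitrary offspring laws, (L) holds if E[ξ₁^{1+a}/p] + E[Ap^{b−1}] < ∞. If p is bounded away from 0, then E Z₁^{1+a} < ∞ suffices.
* For geometric laws, U_Q(l) = 1/A + 1_{\{l=0\}}, and (2) is at most C(1+A)^u. So (L) holds under Cramér's condition λ(a)+λ(b) < ∞ alone.

Define
$$\gamma=\sup_{j\ge1}\limsup_{n}\mathbb P(Z_n=j)^{1/n},\qquad \mathcal A=\{\beta\in(b,a):\ \rho(\beta)>0,\ \lambda(\beta)>\gamma\}.$$

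**Theorem 1 (local theorem).** *Assume (A) and (L). Then c(β) exists and is positive and continuous on 𝒜. For every compact 𝒥 ⊂ 𝒜,*
$$\sup_{\beta\in\mathcal J}\ \sup_{k\ge1}\left|\frac{\sqrt n\,k^{1+\beta}}{\lambda(\beta)^n}\,\mathbb P(Z_n=k)-c(\beta)\,\varphi_\beta\!\Big(\frac{\log k-n\rho(\beta)}{\sqrt n}\Big)\right|\longrightarrow0 .\tag{3}$$
*In particular, uniformly over integers k with log k = nρ(β) and β ∈ 𝒥,*
$$\mathbb P(Z_n=k)\sim\frac{c(\beta)}{k\,\sigma(\beta)\sqrt{2\pi n}}\;e^{-n\Lambda^*(n^{-1}\log k)}.$$
*The set 𝒜 contains every β ∈ (0,a) with ρ(β) > 0 for which β ≤ 1 or λ(β) > λ(1). If b < 0 and E log A > 0, it also contains a neighbourhood of 0.*

Summing (3) over k recovers (1). At β = 0, (3) is the local central limit theorem, and c(0) is the survival probability.

The next theorem treats strongly subcritical processes, including the range excluded in [2]. Let P_β denote the law under which each Q_n is reweighted by A_n^β/λ(β).

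**Theorem 2 (both zones and the transition).** *Assume (A) and (L), and suppose λ(κ) = λ(1) for some κ ∈ (1,a). Put*
$$\tilde c(\beta)=(\beta-\kappa)\,c(\beta)\quad(\kappa<\beta<a),\qquad \tilde c(\kappa)=\frac1{\rho(\kappa)}\lim_{n\to\infty}\frac{\mathbb E Z_n^\kappa}{n\,\lambda(1)^n}.$$
*This function is well defined, positive and continuous on [κ,a).*

*Fix a₁ ∈ (κ,a). Given n and k, let β = κ if log k ≤ nρ(κ), and otherwise define β by log k = nρ(β). Then, as k → ∞, uniformly over all n with log k ≤ nρ(a₁),*
$$\mathbb P(Z_n=k)\ \sim\ \frac\beta k\,\mathbb P(Z_n\ge k)\ \sim\ \tilde c(\beta)\,\frac{\lambda(1)^n}{k^{1+\kappa}}\;\mathbb P_\kappa(S_n>\log k).\tag{4}$$

The last factor in (4) tends to 1 inside the second zone. It tends to a Gaussian tail probability when log k = nρ(κ) + x√n.

The third theorem needs neither (A) nor (L). Consider the condition
$$(\mathrm M_\alpha)\qquad\begin{cases}\mathbb E[A^{\alpha-1}Z_1\log^+Z_1]<\infty,&\text{if }\alpha\le1,\\[2pt] \mathbb EZ_1^\alpha<\infty\ \text{ and }\ \lambda(1)<\lambda(\alpha),&\text{if }\alpha>1,\end{cases}$$
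where A = A₀.

**Theorem 3 (sharp conditions for (1)).** *Let α > 0 be interior to {λ < ∞}, with ρ = ρ(α) > 0. Put ℛ_n = P(Z_n > e^{ρn})/P(Π_n > e^{ρn}).*

*(a) If (M_α) holds, then c(α) ∈ (0,∞) and*
$$\sup_{x>0}\left|\frac{\sqrt n\,x^\alpha}{\lambda(\alpha)^n}\mathbb P(Z_n>x)-\frac{c(\alpha)}\alpha\varphi_\alpha\Big(\frac{\log x-n\rho}{\sqrt n}\Big)\right|\to0 .$$
*In particular (1) holds, that is, ℛ_n → c(α).*

*(b) If α < 1 and (M_α) fails, then ℛ_n → 0.*

*(c) If α > 1 and (M_α) fails, then limsup ℛ_n = ∞.*

For α ≠ 1, therefore, (1) holds with a finite positive constant if and only if (M_α) holds. The new parts of Theorem 3 are (a) for α ≤ 1, (b) and (c). For (a) with α > 1, compare [9, 14]. We do not claim that (M₁) is necessary, or that (L) is optimal.

**Method.** We read the last generation as a renewal process and compare "hitting k" with "first exceeding k". Rough exponential bounds and a Hölder estimate then express P(Z_n = k) through the walk S_n alone. The telescoping step follows Goldie's implicit renewal theory [8]. We also use a quantitative form of the Chung–Erdős ratio theorem [3], an inequality of Doeblin–Fortet type, and the tilting of moments from [11, 2].

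## 2. Results used

Besides standard inequalities and the Erdős–Feller–Pollard renewal theorem, we use the following.

**(S) Stone's theorem** ([17]; for uniformity see also [1, §8.7 and Ch. 9]). Let 𝒥 be a compact subset of the interior of {λ < ∞}. Let g be a.e. continuous with |g(u)| ≤ Ce^{−c|u|}. Uniformly in β ∈ 𝒥 and t ∈ ℝ,
$$\sqrt n\,\mathbb E_\beta\, g(t-S_n)=\varphi_\beta\Big(\frac{t-n\rho(\beta)}{\sqrt n}\Big)\int g+o(1),\qquad \mathbb P_\beta(S_n\in[t,t+1])\le\frac C{\sqrt{n+1}}.$$
The first formula is consequently also uniform over families of such g that are compact in a norm sup_u e^{c|u|}|g(u)|.

In the next two results the environment is i.i.d., with E|log A| < ∞ and E log A > 0. We apply them under P_β.

**(T) Tanny [19].** P(W > 0) > 0 if and only if E[A₀^{−1}Z₁ log⁺Z₁] < ∞.

**(GL) Guivarc'h and Liu [10].** For α > 1, one has 0 < E W^α < ∞ if and only if E(Z₁/A₀)^α < ∞ and E A^{1−α} < 1.

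The letters c and C denote positive constants that may change from line to line. In Sections 3–6 we assume (A) and (L).

## 3. The last generation

For k ≥ 1 let
$$\tau_k=\min\{i:N_i\ge k\},\qquad X_k=\xi_{\tau_k},\qquad \omega_k=X_k\mathbf 1\{N_{\tau_k}=k\}.$$
In this notation (L) reads M = sup_k E[ω_k(X_k^a + p^b)] < ∞.

For functions v on {1,2,…} define
$$Tv(k)=\mathbb E[\omega_k\,v(\tau_k)],\qquad Kv(k)=\mathbb E\,v(\tau_k),\qquad \|v\|_s=\sup_k k^s|v(k)|.$$
By exchangeability,
$$\mathbb E_Q[\omega_k;\tau_k=i]=\mathbb E_Q[\xi_i;N_i=k]=\tfrac ki\,\mathbb P_Q(N_i=k).\tag{5}$$
Hence **v_n(k) := k P(Z_n = k) satisfies v_{n+1} = Tv_n.**

For a set I of positive integers put μ_s(I) = Σ_{i∈I} i^{−1−s}. By (5),
$$\mathbb E\,\mu_s\{i:N_i\in I\}=\sum_{l\in I}l^{-1-s}\,\mathbb E[\omega_l(l/\tau_l)^s].\tag{6}$$

**Lemma 1.** *We have E[ξ₁^{1+a}/A] + λ(a) + λ(b) < ∞. Let ℐ ⊂ (b,a) be a compact interval, and put*
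$$V_k=(1+\omega_k)\max_{s\in\mathcal I}(k/\tau_k)^s+\max_{s\in\mathcal I}A^s .$$
*There is θ ∈ (0,1) such that, for all k, h ≥ 1 and all events F,*
$$\mathbb E[V_k;F]\le C\,\mathbb P(F)^\theta,\qquad \mathbb P(X_k>h)\le Ch^{-\theta},\qquad \mathbb P(|A\tau_k/k-1|>k^{-\theta})\le Ck^{-\theta}.$$

*Proof.* By the renewal theorem, U_Q(l) → 1/A. Fatou's lemma and (2) give E[ξ₁^{1+a}/A] ≤ M and E p^b ≤ M. Jensen's inequality and A ≥ p then give λ(a), λ(b) ≤ M.

*First inequality.* By (5) and convexity,
$$\mathbb E[\omega_k(k/\tau_k)^a]=\sum_i\mathbb E[(N_i/i)^{1+a};N_i=k]\le\sum_i\mathbb E[\xi_i^{1+a};N_i=k]\le M.$$
Since τ_k^{−a} ≤ a μ_a{i : N_i ≥ k}, formula (6) gives E(k/τ_k)^a ≤ C.

Now condition on Q and on the sequence of nonzero ξ's. This fixes ω_k, and τ_k becomes a sum of at most k independent geometric variables with mean 1/p. Therefore
$$\mathbb E[(1+\omega_k)(k/\tau_k)^b]\le C\,\mathbb E[(1+\omega_k)p^b]\le C.$$

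It follows that max_ℐ (k/τ_k)^s is bounded in L^ν((1+ω_k)dP) for some ν > 1. Also max_ℐ A^s ∈ L^ν(P) for some ν > 1. Finally, E ω_k^{1+a} ≤ M gives E[1+ω_k; F] ≤ C P(F)^{a/(1+a)}. Hölder's inequality now proves the first claim.

*Second inequality.* If N_{τ_k} = k+d, then ω_{k+d} = X_k > d. Hence
$$\mathbb P(X_k>h)\le\sum_{d\ge0}\mathbb P(\omega_{k+d}>h\vee d)\le M\sum_{d\ge0}(h\vee d)^{-1-a}\le Ch^{-a}.$$

*Third inequality.* Let a′ = min(a,1) and ε = k^{−a′/3}. Suppose A ≤ εk/2 and |Aτ_k/k−1| > ε. Then |N_i − iA| ≥ εk/2 for one of the two indices i = ⌊(1±ε)k/A⌋. By the von Bahr–Esseen inequality, this has P_Q-probability at most
$$Ck^{-a'}\varepsilon^{-2}\,\mathbb E_Q[\xi_1^{1+a'}]/A.$$
The expectation of this bound is O(ε). Also P(A > εk/2) = O(ε) by Markov's inequality. ∎

### Good and bad environments

Fix α ∈ (b,a) and ℐ = [α−2ε₀, α+2ε₀] ⊂ (b,a), and take θ from Lemma 1. Choose η ∈ (0,θ²/2] so small that
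$$s':=\frac{s+\eta}{1-\eta}\in\mathcal I\qquad\text{for all }s\in[\alpha-\varepsilon_0,\alpha].$$
Put δ₁ = η/12. From now on s ∈ [α−ε₀, α] and s ≠ −η. Thus s′ ≠ 0 and (1+s′)(1−η) = 1+s.

The following norm measures cancellation:
$$|||w|||=\sup_{1\le h\le k}\ k^sh^{\eta-1}\Big|\sum_{l=k}^{k+h-1}w(l)\Big|\ \ge\ \|w\|_s .$$
By partial summation, replacing w(l) by (k/l)w(l) in this supremum gives an equivalent norm. It follows that for every finite interval J of positive integers,
$$\Big|\sum_{i\in J}w(i)/i\Big|\le C\,|||w|||\;\mu_{s'}(J)^{1-\eta}.\tag{7}$$
Indeed, (7) is immediate when J lies in a dyadic block. A general J consists of at most two such pieces and some full dyadic blocks. The μ_{s′}-masses of the full blocks are comparable to a geometric sequence with ratio 2^{−s′} ≠ 1.

Let G = G_R be the event that both of the following hold:

* 1/R ≤ A ≤ R;
* for some m ≤ R, the law Q^{\*m} has two adjacent atoms, each of mass at least 1/R.

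Let B be the complement of G. By (A), P(B) → 0 as R → ∞. Let T_G, K_G, T_B, K_B be the operators obtained by restricting the expectations to G or B.

**Lemma 2.** *With C independent of R:*

1. ‖(T_G−K_G)v‖_{s+δ₁} ≤ C_R‖v‖_s;
2. ‖K_G w‖_{s+δ₁} ≤ C_R |||w|||;
3. |||(T_B−K_B)v||| ≤ C‖v‖_s;
4. |||T_B w||| ≤ C P(B)^η |||w|||.

*Proof.* In parts 1 and 2 the constants may depend on R, and we may assume k is large.

*A ratio estimate.* On G, for all i ≥ 1, l ∈ ℤ and |d| ≤ i^{1/5},
$$|Q^{*i}(l+d)-Q^{*i}(l)|\le Ci^{-1/5}Q^{*i}(l)+Ci^{-2}.\tag{8}$$
To prove this, write Q^{\*m} as a mixture that gives weight 2/R to the uniform law on the two adjacent atoms. Then N_i has the law of Y+H. Here H is Bin(ν,1/2) given (Y,ν), and ν is Bin(⌊i/m⌋, 2/R).

Outside an event of probability Ce^{−ci} we have i/R² ≤ ν ≤ i. For such ν, compare the Bin(ν,1/2) weights at j+d and j. If |j−ν/2| ≤ i^{3/5}, their ratio is 1+O(|d|i^{−2/5}). Otherwise both are at most C exp(−ci^{1/5}). Averaging over (Y,ν) gives (8).

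Let h = k^{1/6}, let J_k be the set of integers in [k/(2R), 2Rk], and let π_k(i) = P_Q(τ_k = i). By Lemma 1,
$$\mathbb E\big[V_k;\ G\cap\{\tau_k\notin J_k\text{ or }X_k>h\}\big]\le Ck^{-\theta^2/6}.\tag{9}$$

*Part 1.* For j ≥ 1,
$$\mathbb E_Q[\omega_k;\tau_k=i,X_k=j]=jQ(j)\,Q^{*(i-1)}(k-j),$$
$$\mathbb P_Q(\tau_k=i,X_k=j)=Q(j)\sum_{d=1}^jQ^{*(i-1)}(k-d).\tag{10}$$
By (8), on G and for i ∈ J_k,
$$\big|\mathbb E_Q[\omega_k-1;\ \tau_k=i,\ X_k\le h]\big|\le Ck^{-1/5}\pi_k(i)+Ck^{-2}.$$
Multiply by |v(i)| ≤ Ck^{−s}‖v‖_s, sum over J_k, and use (9) for the remainder.

*Part 2.* On G, for i ∈ J_k and 0 ≤ j ≤ h, formulas (8) and (10) give
$$|\pi_{k-j}(i)-\pi_k(i)|\le Ck^{-1/5}\pi_k(i)+Ck^{-2}.$$
Also π_k(i+1) = Σ_{j<k} Q(j)π_{k−j}(i) and P_Q(ξ₁ > h) ≤ R/h. Hence
$$\sum_{i\in J_k}|\pi_k(i+1)-\pi_k(i)|\le Ck^{-1/6}.$$
Cut J_k into intervals I of length comparable to k^{1/12}. Subtracting from π_k its minimum on I gives
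$$\Big|\sum_{i\in I}w(i)\pi_k(i)\Big|\le C|||w|||\,k^{-s}\Big(|I|^{-\eta}\pi_k(I)+|I|\sum_{i\in I}|\pi_k(i+1)-\pi_k(i)|\Big).$$
The sum over all I is at most C|||w||| k^{−s−η/12}. The event {τ_k ∉ J_k} is handled by (9).

*Part 3.* Let I = [k,k+h), now with any 1 ≤ h ≤ k. We must bound
$$\mathbb E\Big[\mathbf 1_B\sum_{l\in I}(\omega_l-1)v(\tau_l)\Big].$$
By Lemma 1, the terms with X_l > √h contribute at most Ck^{−s}h^{1−θ²/2}‖v‖_s.

On each renewal interval (N_{i−1}, N_i], both τ_l and X_l are constant, and **the sum of ω_l − 1 is zero**. So the terms with X_l ≤ √h cancel, except for some l within distance √h of an endpoint of I. These contribute at most Ck^{−s}√h ‖v‖_s.

*Part 4.* With I as in part 3, the set J = {i : N_i ∈ I} is an interval. By (5), (7), Hölder's inequality and (6),
$$\Big|\sum_{l\in I}\frac{T_Bw(l)}l\Big|=\Big|\mathbb E\Big[\mathbf 1_B\sum_{i\in J}\frac{w(i)}i\Big]\Big|\le C|||w|||\,\mathbb P(B)^\eta\big(\mathbb E\mu_{s'}(J)\big)^{1-\eta}\le C|||w|||\,\mathbb P(B)^\eta\,h^{1-\eta}k^{-1-s}.\qquad∎$$

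**Lemma 3.** *Let r′ > λ(s). There is k₀ such that*
$$\mathbb E(k/\tau_k)^s\le r'\quad\text{and}\quad\mathbb E[\omega_k(k/\tau_k)^s]\le r'\qquad(k\ge k_0).\tag{11}$$
*If r ≥ r′ and P(Z_n = j) = O(r^n) for 1 ≤ j < k₀, then ‖v_n‖_s = O(r^n).*

*Proof.* By Lemma 1, (k/τ_k)^s is uniformly integrable and tends to A^s in probability. So the first expectation in (11) tends to λ(s).

By Lemma 2(1) with v(i) = i^{−s}, the two expectations differ by at most C_R k^{−δ₁} + C P(B)^θ. Letting k → ∞ and then R → ∞ proves (11).

Finally, ‖v_{n+1}‖_s ≤ max(r′‖v_n‖_s, Cr^{n+1}), and induction finishes the proof. ∎

## 4. Representation through the random walk

**Proposition 4.** *For each α ∈ (b,a) there is δ > 0 with the following property. Let s ∈ (α−δ, α) and r > λ(s), and suppose P(Z_n = j) = O(r^n) for each j ≥ 1. For every ε ∈ (0,r/2) there are continuous functions y_n and ψ_n on (0,∞) satisfying (a)–(d). The constants may depend on ε.*

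*(a) We have*
$$y_n(x)=\sum_{m=0}^n\mathbb E\,\psi_m(x/\Pi_{n-m}),\qquad|\psi_m(x)|\le Cr^m\min(x^{-s},x^{-s-\delta}).$$

*(b) For β ∈ [s, s+δ], with norms taken over the integers,*
$$\|v_n-y_n\|_\beta\le\min\Big(\sum_{j=1}^n\varepsilon^j\|y_{n-j}\|_\beta,\ \sum_{j=1}^n\varepsilon^j\|v_{n-j}\|_\beta\Big).$$

*(c) For each β ∈ (s, s+δ),*
$$\mathbb E[Z_n^\beta;Z_n>0]=\int_0^\infty y_n(x)x^{\beta-1}dx+O(r^n).$$

*(d) If s > 0 and r^{−n}v_n converges pointwise, then r^{−m}ψ_m converges uniformly.*

*Proof.* Take δ ≤ min(ε₀, θδ₁) so small that −η ∉ (α−δ, α). Fix r′ ∈ (λ(s), r). By Lemma 3, ‖v_n‖_s = O(r^n).

By Lemmas 1 and 2, we can choose R such that:

* T_B, K_B and T_B−K_B have norm at most ε for every ‖·‖_β with β ∈ ℐ;
* T_B has norm at most r/2 for |||·|||.

**Step 1: splitting off an oscillating part.** On the integers define
$$y_0=v_0,\qquad y_{n+1}=T_Gv_n+K_By_n,\qquad w_n=v_n-y_n.$$
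Then ‖y_n‖_s = O(r^n), w₀ = 0, and
$$w_{n+1}=T_Bw_n+(T_B-K_B)y_n=K_Bw_n+(T_B-K_B)v_n.$$
Iterating these two identities gives (b). The first identity and Lemma 2(3) give |||w_n||| = O(r^n). Moreover,
$$y_{n+1}=Ky_n+e_{n+1},\qquad e_{n+1}=(T_G-K_G)v_n+K_Gw_n.$$
By Lemma 2(1) and 2(2),
$$\|e_n\|_{s+\delta_1}=O(r^n).\tag{12}$$

**Step 2: a Hölder bound.** For k ≤ l put
$$D(k,l)=(k^{-s}+l^{-s})^{1-\delta_1}\mu_s([k,l))^{\delta_1},\qquad [y]=\sup_{k<l}\frac{|y(k)-y(l)|}{D(k,l)}.$$
For k < l we have D(k,l) ≥ c(k^{−s−δ₁} + l^{−s−δ₁}). So (12) gives [e_n] = O(r^n).

Note that [τ_k, τ_l) = {i : k ≤ N_i < l}. For l > k ≥ k₀, Hölder's inequality, (6) and (11) therefore give
$$|Ky(k)-Ky(l)|\le[y]\,\mathbb ED(\tau_k,\tau_l)\le r'[y]\,D(k,l).$$
For k < k₀ and l > k we have D(k,l) ≥ c(k^{−s}+l^{−s}). Combining the two cases,
$$[Ky]\le r'[y]+C\|y\|_s .$$
Hence [y_{n+1}] ≤ r′[y_n] + Cr^n, and so [y_n] = O(r^n).

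Extend y_n by zero on (0,1/2], and linearly between the nodes 1/2, 1, 2, 3, …. For k < l ≤ 4k, the quantity D(k,l) is comparable to k^{−s}((l−k)/k)^{δ₁}. Thus, for all x > 0 and x′/x ∈ [1/2,2],
$$|y_n(x)|\le Cr^nx^{-s},\qquad|y_n(x')-y_n(x)|\le Cr^nx^{-s}|x'/x-1|^{\delta_1}.\tag{13}$$

**Step 3: replacing K by a dilation.** Put
$$\psi_0=y_0,\qquad \psi_{n+1}(x)=y_{n+1}(x)-\mathbb E\,y_n(x/A).$$
Iteration gives the identity in (a). By (13), |ψ_n(x)| ≤ Cr^n x^{−s} for all x.

For large x let k = ⌊x⌋, and write
$$\psi_{n+1}(x)=\big(y_{n+1}(x)-y_{n+1}(k)\big)+e_{n+1}(k)+\mathbb E\big[y_n(\tau_k)-y_n(x/A)\big].$$
The first two terms are O(r^n x^{−s−δ₁}). Split the expectation according to F = {|Aτ_k/k−1| > k^{−θ}}.

* On F^c, (13) gives the bound Cr^n λ(s) x^{−s−θδ₁}.
* On F, (13) and Lemma 1 give the bound Cr^n k^{−s}E[V_k;F] ≤ Cr^n x^{−s−θ²}.

This proves (a).

**Step 4: parts (c) and (d).** We have E[Z_n^β; Z_n>0] = Σ_k k^{β−1}v_n(k). Partial summation on dyadic blocks gives
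$$\Big|\sum_kk^{\beta-1}w_n(k)\Big|\le C|||w_n|||\sum_{j\ge0}2^{j(\beta-s-\eta)}=O(r^n).$$
By (13), Σ_k k^{β−1}y_n(k) differs from the corresponding integral by O(r^n). This proves (c).

For (d), write
$$y_n=K_B^nv_0+\sum_{j<n}K_B^jT_Gv_{n-1-j}.$$
By dominated convergence, r^{−n}y_n converges pointwise on the integers. Since s > 0, the first bound in (13) makes the convergence uniform, and the interpolations also converge uniformly. Hence so does r^{−n}ψ_n. ∎

**A consequence of (b).** Let β range over a subset of [s,s+δ] on which λ(β) ≥ r. Let Δ_n = (1+z√n)^{−1}, where z = z(β) ∈ [0,1]. Suppose that for every ε we have ‖y_n‖_β ≤ C_ε λ(β)^nΔ_n. Then, with C independent of ε, β and n,
$$\|v_n\|_\beta\le C\lambda(\beta)^n\Delta_n,\qquad\|v_n-y_n\|_\beta\le C\varepsilon\,\lambda(\beta)^n\Delta_n.\tag{14}$$
Indeed, Δ_{n−j} ≤ (1+√j)Δ_n. The first bound in (b), used with one fixed ε, gives the first estimate in (14). The second bound in (b) then gives the second estimate.

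## 5. Proof of Theorem 1

**Asymptotics.** By compactness, it suffices to work in a neighbourhood of a given α ∈ 𝒜. Since ρ(α) > 0, we can choose s ∈ (α−δ, α) and r with
$$\max(\lambda(s),\gamma)<r<\lambda(\alpha).$$
Proposition 4 applies. Let 𝒥 ⊂ (s,s+δ) ∩ 𝒜 be a compact neighbourhood of α on which r/λ(β) ≤ q₀ < 1. Put
$$g_{m,\beta}(u)=\lambda(\beta)^{-m}e^{\beta u}\psi_m(e^u).$$
By Proposition 4(a), |g_{m,β}(u)| ≤ Cq₀^m e^{−c|u|} for β ∈ 𝒥, and
$$\lambda(\beta)^{-n}e^{\beta t}y_n(e^t)=\sum_{m=0}^n\mathbb E_\beta\,g_{m,\beta}(t-S_{n-m}).\tag{15}$$

Integrating (15) and using Proposition 4(c) shows that c(β) exists and
$$c(\beta)=\sum_{m\ge0}\int g_{m,\beta}.$$
In particular, this sum is continuous in β and does not depend on ε.

By (S), √n times the m-th term of (15) is at most Cq₀^m√(m+1) in absolute value. We may therefore apply the first formula of (S) term by term. Uniformly in t ∈ ℝ and β ∈ 𝒥,
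$$\sqrt n\,\lambda(\beta)^{-n}e^{\beta t}y_n(e^t)=c(\beta)\,\varphi_\beta\Big(\frac{t-n\rho(\beta)}{\sqrt n}\Big)+o(1).$$
Now (14) applies with z = 1. So the upper limit of the left side of (3) is at most Cε. Letting ε → 0 proves (3).

**Positivity.** By Jensen's inequality,
$$A^{-1}\mathbb E_Q[\xi_1\log^+\xi_1]\le a^{-1}\log\big(A^{-1}\mathbb E_Q\xi_1^{1+a}\big).$$
The right side has all moments by Lemma 1. So it is P_β-integrable by Hölder's inequality. Since E_β log A = ρ(β) > 0, (T) gives P_β(W > 0) > 0. By Fatou's lemma,
$$c(\beta)=\lim_n\mathbb E_\beta[W_n^\beta;W_n>0]\ge\mathbb E_\beta[W^\beta;W>0]>0.$$

**The set 𝒜.** For 0 < u ≤ 1 we have P(Z_n > 0) ≤ E Z_n^u ≤ λ(u)^n, so γ ≤ λ(u). If β ≤ 1, take u slightly below β. If β > 1, take u = 1. This proves the assertion about positive β.

Now let b < 0 and ρ(0) > 0. We must show that γ < 1. Use Section 3 with α = 0. Choose s < 0 and r′ with λ(s) < r′ < 1, and take k₀ from Lemma 3.

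For i, j ∈ {1,…,k₀}, let f_n(i,j) be the probability that the chain Z, started at i, first returns to {1,…,k₀} at time n and at the point j. Applying (11) at the n−1 intermediate steps gives f_n(i,j) ≤ C(r′)^n. So the matrix f(z) = Σ_n z^n f_n is continuous near z = 1.

Every positive state is transient. Indeed, either 0 can be reached from it, or Z is nondecreasing and increases with positive probability. Thus f(1) has spectral radius less than 1, and so does f(z) for some z > 1.

Consequently Σ_n z^n P(Z_n = j) < ∞ for 1 ≤ j ≤ k₀. Lemma 3 now gives γ ≤ max(r′, 1/z) < 1. ∎

## 6. Proof of Theorem 2

By strict convexity, λ(1) < 1, ρ(κ) > 0, and λ < λ(1) on (1,κ). Also P(Z_n = j) ≤ λ(1)^n. So we may apply Proposition 4 with α = κ, some s ∈ (1,κ), and r = λ(1). Put
$$g_m(u)=\lambda(1)^{-m}e^{\kappa u}\psi_m(e^u),\qquad\text{so that}\qquad|g_m(u)|\le Ce^{-c|u|}.$$

**Step 1: the constant.** The function r^{−n}v_n is the law at time n of the Markov chain with transition probabilities jP(N_i = j)/(iλ(1)), started at 1.

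Since P(A < 1) > 0, there is j₀ ≥ 1 with P(Q(0) > 0, Q(j₀) > 0) > 0. So j₀ can be reached in one step from every state, including itself. Hence every recurrent state is aperiodic, and r^{−n}v_n converges pointwise. The limit has mass one, because ‖v_n‖_s = O(r^n) and s > 1. (This is a form of the Yaglom limit; compare [7].)

By Proposition 4(d), g_m converges uniformly to some g. By Proposition 4(c),
$$r^{-n}\mathbb EZ_n^\kappa=\sum_{m\le n}\int g_m+O(1).$$
Thus c̃(κ) exists, and ∫g = ρ(κ)c̃(κ). Furthermore,
$$\frac{\mathbb EZ_{n+1}^\kappa}{r^{n+1}}-\frac{\mathbb EZ_n^\kappa}{r^n}=\frac1r\sum_{j\ge1}\frac{v_n(j)}{r^nj}\Big(\mathbb EN_j^\kappa-j^\kappa\lambda(\kappa)\Big).$$
Each bracket is strictly positive by Jensen's inequality and (A). Fatou's lemma gives c̃(κ) > 0.

For β ≥ κ close to κ put q = λ(1)/λ(β). Then 1−q ∼ ρ(κ)(β−κ) as β ↓ κ. For β > κ, Proposition 4(c) gives
$$c(\beta)=\sum_mq^m\int e^{(\beta-\kappa)u}g_m(u)\,du.$$
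Abel summation now shows that c̃ is continuous at κ.

**Step 2: an estimate for the walk.** Let f = (f_m) be a sequence of functions with |f_m(u)| ≤ Ce^{−c|u|}. Define
$$\Gamma_n[f](t)=q^ne^{(\beta-\kappa)t}\sum_{l=0}^n\mathbb E_\kappa f_{n-l}(t-S_l)=\sum_{l=0}^nq^{n-l}\,\mathbb E_\beta\big[e^{(\beta-\kappa)(t-S_l)}f_{n-l}(t-S_l)\big].$$
Put Δ_n = (1+(β−κ)√n)^{−1}. We claim the following.

* **(i)** Γ_n\[f\](t) = O(Δ_n), uniformly in n, t and β ≥ κ close to κ.
* **(ii)** Suppose f_m → f_∞ uniformly, where f_∞ is a.e. continuous and ∫f_∞ = 0. Let n, k, β be related as in the theorem, with k → ∞ and β → κ. Let t = log k + O(1). Then Γ_n\[f\](t) = o(Δ_n).

*Proof of (i).* By the strong Markov property and Markov's inequality,
$$\sup_t\sum_l\mathbb P_\beta(S_l\in[t,t+1])\le\sum_l\mathbb P_\beta(S_l\le1)\le C\sum_l\Big(\frac{\lambda(s)}{\lambda(\beta)}\Big)^l\le C.\tag{16}$$
Hence |Γ_n| ≤ C. For β > κ, (S) and Chebyshev's sum inequality also give
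$$|\Gamma_n|\le C\sum_{l=0}^n\frac{q^{n-l}}{\sqrt{l+1}}\le\frac C{(1-q)\sqrt{n+1}}.$$
Together these bounds prove (i).

*Proof of (ii).* For fixed m₀, the terms with n−l ≤ m₀ contribute O(n^{−1/2}), which is o(Δ_n).

In the other terms, replace e^{(β−κ)u}f_{n−l}(u) by f_∞(u). By the proof of (i), the resulting error is an arbitrarily small multiple of Δ_n once m₀ is large and β is close to κ. So it remains to estimate
$$\sum_{l=0}^nq^{n-l}\,\mathbb E_\beta f_\infty(t-S_l).$$

Let l₀ = (log k)/ρ(β). Then l₀ → ∞ and l₀ ≤ n, with l₀ = n if β > κ. Fix a large L, and call {l : |l−l₀| ≤ L√l₀} the window.

Inside the window, E_β f_∞(t−S_l) = o(l₀^{−1/2}) by (S). The sum of q^{n−l}l₀^{−1/2} over l ≤ n in the window is at most C_LΔ_n. So the window contributes o(Δ_n).

Outside the window, q^{n−l} ≤ CΔ_n. By (16), the part of Σ_l E_β|f_∞(t−S_l)| on which |S_l−t| > √l₀ is o(1). By (16) and the strong Markov property, the remaining part outside the window is at most
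$$C\,\mathbb P_\beta\big(|S_l-t|\le\sqrt{l_0}\ \text{ for some } l\text{ outside the window}\big).$$

For l before the window, this probability is O(L^{−2}) by Kolmogorov's inequality. For l after the window, one of two events must occur:

* S is at most t+2√l₀ at the end of the window. This has probability O(L^{−2}) by Chebyshev's inequality.
* The walk afterwards drops by √l₀. This has probability o(1), because e^{−(β−1)S_l} is a P_β-supermartingale.

Letting L → ∞ proves (ii).

**Step 3: conclusion.** By passing to subsequences, it suffices to prove (4) along sequences on which β converges. Put
$$H_n(t)=q^ne^{(\beta-\kappa)t}\,\mathbb P_\kappa(S_n>t)=\mathbb E_\beta\big[e^{-(\beta-\kappa)(S_n-t)};\,S_n>t\big].$$
We show that, for every fixed L,
$$\begin{aligned}l^\beta\lambda(\beta)^{-n}v_n(l)&\sim\tilde c(\beta)H_n(\log k)&&\text{uniformly for }k\le l\le Lk,\\ l^\beta\lambda(\beta)^{-n}v_n(l)&\le CH_n(\log k)&&\text{for all }l .\end{aligned}\tag{17}$$
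Taking l = k in (17), and then summing v_n(l)/l over l ≥ k, gives (4).

*Case lim β > κ.* By (S), H_n(log k) ∼ φ_β(0)/((β−κ)√n). So (17) follows from Theorem 1.

*Case β → κ.* By Proposition 4(a),
$$\lambda(\beta)^{-n}e^{\beta t}y_n(e^t)=\Gamma_n[(g_m)](t).$$
By (i), the estimates (14) hold with z = β−κ.

Let g̃₀ = 0, and for m ≥ 1 let
$$\tilde g_m(u)=\tilde g(u):=\mathbb P_\kappa(\log A>u)-\mathbf 1\{u<0\}.$$
This function decays exponentially in both directions, and ∫g̃ = ρ(κ). Moreover,
$$\mathbb E_\kappa\tilde g(t-S_l)=\mathbb P_\kappa(S_{l+1}>t)-\mathbb P_\kappa(S_l>t).$$
So Γ_n\[(g̃_m)\](t) = H_n(t) for t ≥ 0.

Apply (ii) to f_m = g_m − c̃(κ)g̃_m. Then use (14) and let ε → 0. Uniformly for k ≤ l ≤ Lk, this gives
$$l^\beta\lambda(\beta)^{-n}v_n(l)=\tilde c(\kappa)H_n(\log l)+o(\Delta_n).$$
By the definition of H_n, (i) and (S),
$$H_n(\log l)-H_n(\log k)=O\big((\beta-\kappa)\Delta_n+n^{-1/2}\big)=o(\Delta_n).$$

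It remains to check that H_n(log k) ≥ cΔ_n. Since log k ≤ nρ(β), with equality when β > κ, (S) gives
$$H_n(\log k)\ge e^{-1}\,\mathbb P_\beta\Big(0<S_n-n\rho(\beta)\le\min\big(\sqrt n,\tfrac1{\beta-\kappa}\big)\Big)\ge c\Delta_n .$$
Together with (14), this proves (17). ∎

## 7. Proof of Theorem 3

Write λ = λ(α), and put
$$F_n(t)=\lambda^{-n}e^{\alpha t}\,\mathbb P(Z_n>e^t),\qquad d_m(u)=\mathbb E_\alpha|W_m^u-W_{m-1}^u|.$$
By (S), ℛ_n ∼ α√n F_n(ρn)/φ_α(0).

Call a nonnegative sequence (d_m) *admissible* if Σd_m < ∞ and md_m → 0. Splitting the sum below at n/2 shows that every admissible sequence satisfies
$$\lim_{m_0\to\infty}\limsup_{n\to\infty}\ \sqrt n\sum_{m_0<m\le n}\frac{d_m}{\sqrt{n-m+1}}=0.\tag{18}$$

**Lemma 5.**

1. *If E[A^{α−1}Z₁log⁺Z₁] < ∞, then (d_m(u)) is admissible for every u ∈ (0,1].*
2. *If α > 1 and (M_α) holds, then d_m(α) decays exponentially.*

*Proof.* *Part 1.* Let ζ = ξ₁/A, so that E_α[ζ log⁺ζ] < ∞. Truncate ζ at √j and apply the Cauchy–Schwarz inequality given Q. This gives
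$$\mathbb E_\alpha\Big|\frac{N_j}{jA}-1\Big|\le2\,\mathbb E_\alpha[\zeta;\zeta>\sqrt j]+j^{-1/4}.$$
The left side is also at most 2.

Use |x^u−1| ≤ |x−1| and E_αW_m^u ≤ 1, and split according to whether Z_m > e^{ρm/4}. We obtain
$$d_{m+1}(u)\le2\,\mathbb E_\alpha[\zeta;\log\zeta>\rho m/8]+e^{-\rho m/16}+2\,\mathbb E_\alpha[W_m^u;Z_m\le e^{\rho m/4}].$$
The first term is nonincreasing and summable, hence admissible. The quenched mean of W_m^u is at most 1, so the last expectation is at most
$$e^{-u\rho m/4}+\mathbb P_\alpha(S_m<\rho m/2).$$
This decays exponentially.

*Part 2.* The Marcinkiewicz–Zygmund inequality, applied given Q, yields
$$\mathbb E|N_j/j-A|^\alpha\le Cj^{-\min(\alpha-1,\alpha/2)}.$$
By Hölder's inequality, E|N_j^α − (jA)^α| ≤ Cj^{α−δ} for some δ ∈ (0,α−1). Hence d_{m+1}(α) ≤ Cλ^{−m}E Z_m^{α−δ}. Also, for every ε > 0,
$$\mathbb EZ_{m+1}^\alpha\le\lambda\,\mathbb EZ_m^\alpha+C\,\mathbb EZ_m^{\alpha-\delta}\le(\lambda+\varepsilon)\,\mathbb EZ_m^\alpha+C_\varepsilon\lambda(1)^m.$$
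So E Z_m^α = O((λ+ε)^m) for every ε > 0. Interpolating with E Z_m = λ(1)^m, where λ(1) < λ, shows that λ^{−m}E Z_m^{α−δ} decays exponentially. ∎

### Proof of (a)

By Lemma 5, (d_m(α)) is admissible. So c(α) = lim E_αW_n^α exists and is finite. It is at least 1 if α ≥ 1. If α < 1, it is positive by (T) and Fatou's lemma.

Let g₀ = F₀, and for m ≥ 1 let
$$g_m(t)=\lambda^{-m}e^{\alpha t}\big[\mathbb P(Z_m>e^t)-\mathbb P(A_{m-1}Z_{m-1}>e^t)\big].$$
Telescoping and Fubini's theorem give
$$F_n(t)=\sum_{m=0}^n\mathbb E_\alpha g_m(t-S_{n-m}),\qquad\int|g_m|\le\frac{d_m(\alpha)}\alpha\ \ (m\ge1),\qquad\sum_{m\ge0}\int g_m=\frac{c(\alpha)}\alpha.$$

Fix h > 0, and write f̄(t) = h^{−1}∫_t^{t+h} f. For any integrable g, apply (S) to the indicator of an interval of length h and integrate against g. This gives
$$|\mathbb E_\alpha\bar g(t-S_l)|\le\frac{C_h\int|g|}{\sqrt{l+1}}.$$
It also shows that the first formula of (S), with β = α, holds for ḡ. By (18), uniformly in t,
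$$\sqrt n\,\bar F_n(t)=\frac{c(\alpha)}\alpha\,\varphi_\alpha\Big(\frac{t-n\rho}{\sqrt n}\Big)+o(1).$$
Since e^{−αt}F_n(t) is nonincreasing,
$$e^{-\alpha h}\bar F_n(t)\le F_n(t)\le e^{\alpha h}\bar F_n(t-h).$$
Letting h → 0 proves (a).

### Proof of (b)

By (T), W = 0 P_α-a.s. Since α < 1, uniform integrability gives E_αW_m^α → 0.

Apply Markov's inequality given Z_m and the environment. For m < n this gives
$$F_n(t)\le\mathbb E_\alpha\big[W_m^\alpha f(S_n+\log W_m-t);\,W_m>0\big],\qquad f(u)=e^{-\alpha u}\min(1,e^u).$$
The function f decays exponentially in both directions. Conditioning on the first m generations and using (S),
$$F_n(t)\le\frac{C\,\mathbb E_\alpha W_m^\alpha}{\sqrt{n-m+1}}.$$
Let n → ∞ and then m → ∞.

### Proof of (c)

**Case 1: E[A^{α−1}Z₁log⁺Z₁] < ∞.** By (T), W is nondegenerate under P_α. Since (M_α) fails, (GL) gives E_αW^α = ∞.

Put Y = ρn − S_n. For L > 0 and m₀ < n,
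$$F_n(\rho n)=\mathbb E_\alpha[e^{\alpha Y};W_n>e^Y]\ge\mathbb E_\alpha[e^{\alpha Y};|Y|\le L,\,W_{m_0}>2e^Y]-e^{\alpha L}\,\mathbb P_\alpha\big(|Y|\le L,\,|W_n-W_{m_0}|\ge e^{-L}\big).$$
By Markov's inequality and (S), the last term is at most
$$C_L\sum_{m_0<m\le n}\frac{d_m(1)}{\sqrt{n-m+1}}.$$
For the first term, condition on the first m₀ generations and apply (S). Using Lemma 5(1), (18) and Fatou's lemma as m₀ → ∞, we obtain
$$\liminf_n\sqrt n\,F_n(\rho n)\ge\varphi_\alpha(0)\int_{-L}^Le^{\alpha y}\,\mathbb P_\alpha(W>2e^y)\,dy.$$
The right side tends to ∞ with L.

**Case 2: E[A^{α−1}Z₁log⁺Z₁] = ∞.** Take α′ > α with λ(α′) < ∞. The exponent conjugate to α′/(α−1) is smaller than α. By Hölder's inequality, Z₁ therefore has an infinite moment of some order below α. So there is u ∈ (0,α) such that
$$\mathbb P(Z_1\ge y)\ge y^{-u}\quad\text{for infinitely many integers }y.\tag{19}$$

Fix β ∈ (u,α) with ρ₁ = ρ(β) > 0, and fix ε > 0. We claim that for all large y and n,
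$$\mathbb P\big(Z_n\ge ye^{(\rho_1-\varepsilon)n}\ \big|\ Z_0=y\big)\ge e^{-(\Lambda^*(\rho_1)+\varepsilon)n}.\tag{20}$$

To prove this, truncate all offspring numbers at an integer L. Let Z′, Π′ and Λ_L refer to the truncated process. Since Λ_L ↑ Λ on (0,α′), convexity gives Λ_L′(β) → ρ₁.

Take L large. Under the β-tilt of the truncated process, n^{−1}log Π′_n → Λ_L′(β) > 0 a.s. The quenched variance of Z′_n/(yΠ′_n) is at most
$$\frac Ly\sum_{j\ge1}\frac1{\Pi'_j},$$
and this series is a.s. finite. So, with tilted probability tending to 1 as y, n → ∞, we have Z′_n ≥ yΠ′_n/2 and n^{−1}log Π′_n lies in any prescribed neighbourhood of Λ_L′(β). Undoing the tilt gives (20).

Now take y as in (19), and let n be the largest integer with ye^{(ρ₁−ε)n} > e^{ρ(n+1)}. Then y ≤ Ce^{(ρ−ρ₁+ε)n}. By (19) and (20),
$$\mathbb P(Z_{n+1}>e^{\rho(n+1)})\ge c\exp\Big\{-n\big[\Lambda^*(\rho_1)+u(\rho-\rho_1)+(1+u)\varepsilon\big]\Big\}.$$
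On the other hand, Λ\*(ρ) ≥ Λ\*(ρ₁) + β(ρ−ρ₁), and β > u. For small ε, therefore, ℛ_{n+1} grows exponentially along this sequence of n. ∎
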